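# Discrete restriction on the cubic curve: the eighth moment with exponent 5/12

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the eighth moment of $\sum_{n\le N}b_ne(nx+n^3t)$ is $O_\varepsilon(N^{5/12+\varepsilon}\|b\|_2^8)$. The best previous exponent was $1/2-1/47500$. We deduce the conjectured periodic Airy Strichartz estimate for all exponents $s\ge 29/3$; it was known for $s\ge10$. For constant coefficients we lower Wooley's eighth moment exponent from $13/3$ to $17/4$.

## 1. Introduction

Put $e(x)=e^{2\pi ix}$, $\mathbb T=\mathbb R/\mathbb Z$, $\gamma(n)=(n,n^3)$, and
$$F_b(x,t)=\sum_{1\le n\le N}b_ne(nx+n^3t),\qquad I_s(b)=\int_{\mathbb T^2}|F_b|^s .$$
When $b=\mathbf 1_A$ we write $F_A$ and $I_s(A)$. The notation $X\lesssim Y$ means $X\le C_\varepsilon N^\varepsilon Y$ for every $\varepsilon>0$.

Bourgain [B] proved $I_6(b)\lesssim\|b\|_2^6$. The discrete restriction conjecture for this curve is
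$$I_s(b)\lesssim N^{s/2-4}\|b\|_2^s\qquad(s\ge8).\tag{1.1}$$

**Previous results.**

* Hu and Li [HL] proved (1.1) for $s\ge14$, Lai and Ding [LD] for $s\ge12$, and Hughes and Wooley [HW] for $s\ge10$.
* Interpolation then gives $I_8(b)\lesssim N^{1/2}\|b\|_2^8$. Lai and Wu [LW] replaced $1/2$ by $1/2-1/47500$.
* For $b\equiv1$, Wooley [W1] proved $I_8\lesssim N^{13/3}$, and the sharp bound $I_s\lesssim N^{s-4}$ for $s\ge9$.
* Maldague [M] recently proved $I_9(b)\lesssim N^{9/2}\|b\|_2\|b\|_\infty^8$, which extends Wooley's ninth moment to bounded coefficients. She also bounded the eighth moment over $\{|F_b|\ge C\sqrt N\|b\|_4\}$ by $N^{2+\varepsilon}\|b\|_4^8$. These estimates involve norms other than $\ell^2$.

**New results.**

**Theorem 1.** For all complex $b_n$, we have $I_8(b)\lesssim N^{5/12}\|b\|_2^8$.

**Theorem 2.** The estimate (1.1) holds for every $s\ge29/3$.

**Theorem 3.** For $b\equiv1$ we have $I_8\lesssim N^{17/4}$, and $I_s\lesssim N^{s-4}$ for every $s\ge26/3$.

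**Theorem 4.** For every fixed integer $j\ge3$ and every set of integers $A\subset[1,N]$,
$$I_{2j}(A)\lesssim|A|^{2j-4+2^{3-j}}.$$

Theorem 1 increases the saving in [LW] from $1/47500$ to $1/12$. The case $s=8$ of (1.1) remains open.

**Method.** Theorem 1 reduces to indicator functions of sets $A$, which we treat in three ranges.

For $|A|\le N^{5/6}$ we use Theorem 4. Its proof uses the fact that $n-m$ divides the vector $\gamma(n)-\gamma(m)$. We bound the number of congruences in an arbitrary planar set by the determinant method of Bombieri–Pila, Heath-Brown and Salberger [BP, HB, S]. The resulting count is an arithmetic analogue of the Guth–Katz bound for intersecting lines [GK].

For $|A|\ge N^{11/12}$ we use a new twelfth moment estimate on minor arcs. Wooley [W1] lifts the problem to Vinogradov's system by translating $n$. We also dilate $n$, and show that different dilations lead to essentially disjoint subsets of $\mathbb T^3$. The passage to residue classes is a $p$-adic high–low argument in the spirit of [GMW, GLY, M].

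In the remaining range we refine the common-neighbour count of [LW, §3] by the circle method.

## 2. Preliminaries

The parameter $N$ is real and may be assumed large. We use the divisor bound, Bourgain's sixth moment estimate, and the following published results.

**(A)** The cubic case of Vinogradov's mean value theorem [W2]:
$$\int_{\mathbb T^3}\Big|\sum_{|m|\le M}e(\alpha_1m+\alpha_2m^2+\alpha_3m^3)\Big|^{12}d\alpha\ll_\varepsilon M^{6+\varepsilon}.$$

**(B)** Binyamini–Cluckers–Novikov [BCN]: there are absolute constants $c,\kappa$ such that a plane curve of degree $k$, irreducible over $\mathbb Q$, has at most $ck^2H^{2/k}(\log H)^\kappa$ rational points of height at most $H$, for $H>2$. (If the curve is not absolutely irreducible, Bézout's theorem gives the bound $k^2$.)

**(C)** The bounds of Weil and Hua (see [V]): if $p$ is prime and $p\nmid c$, then $\sum_{n\bmod p^j}e((cn^3+bn)/p^j)$ is $O(p^{1/2})$ for $j=1$, and $O(p^{2j/3})$ for all $j$.

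We measure vectors in the sup norm. Suppose a planar lattice has covolume $V$ and a shortest nonzero vector $v$ of length $\lambda$. We use three standard facts:

* $\lambda\le V^{1/2}$;
* every lattice vector that is not a multiple of $v$ has length at least $V/(2\lambda)$;
* every square of side $X$ contains $O(1+X/\lambda+X^2/V)$ lattice points.

For trigonometric polynomials, write $F\preceq F'$ if $|\widehat F|\le\widehat{F'}$ everywhere. This relation is preserved by products and complex conjugation, and it implies $|\int F|\le\int F'$.

Finally, we have
$$[(m+h)^3-m^3]-[(m'+h)^3-m'^3]=3h(m-m')(m+m'+h).\tag{2.1}$$
Suppose that $m,m',m+h,m'+h\in[1,N]$, $h\ne0$ and $m\ne m'$. Then (2.1) is nonzero, and its value determines $(h,m,m')$ up to $\lesssim1$ possibilities.

## 3. Sparse sets: proof of Theorem 4

For a finite nonempty $Z\subset\mathbb Z^2$, let $H_Z(j)$ be the dimension of the space of functions $Z\to\mathbb Q$ given by polynomials of degree at most $j$. Put
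$$\Phi(Z)=\sum_{j\ge0}\big(|Z|-H_Z(j)\big).$$
Then $|Z|-1\le\Phi(Z)\le|Z|^2$, and $\Phi$ is invariant under translations and dilations. If the sets $Z_i$ partition $Z$, then $H_Z\le\sum H_{Z_i}$, so $\sum\Phi(Z_i)\le\Phi(Z)$. Let $Z/h$ denote the partition of $Z$ into its nonempty congruence classes modulo $h\mathbb Z^2$.

**Lemma 3.1.** Fix $C\ge1$. If $Z\subset[-N^C,N^C]^2$, then
$$\sum_{1\le h\le N}\big(|Z|-|Z/h|\big)\lesssim\Phi(Z).$$

*Proof.* Put $S(h)=\sum_{Z'\in Z/h}\Phi(Z')$. Since $S(h)\ge|Z|-|Z/h|$, it suffices to bound $\sum_{h\le N}S(h)$.

Let $n=|Z|$. Choose monomials $m_1,\dots,m_n$, greedily in order of degree, that form a basis for the functions on $Z$. Exactly $H_Z(j)$ of them have degree at most $j$, so their degrees sum to $\Phi(Z)$. The integer $\Delta=\det(m_i(z))$ is nonzero, and
$$\log|\Delta|\le\log n!+C\Phi(Z)\log N\ll\Phi(Z)\log N.$$

Let $p$ be prime, and write a class of $Z/p$ as $Z'=z_0+pZ''$. Let $L_j\subset\mathbb Z^{Z'}$ consist of the integer-valued functions given by rational polynomials of degree at most $j$. These are nested saturated sublattices of ranks $H_{Z'}(j)$. A basis adapted to them shows that $\sum_jp^jL_j$ has index $p^{\Phi(Z')}$ in $\mathbb Z^{Z'}$. By Taylor expansion at $z_0$, every integer polynomial restricts to an element of $\sum_jp^jL_j$.

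Applying this to every class gives $p^{S(p)}\mid\Delta$. Hence $\sum_pS(p)\log p\ll\Phi(Z)\log N$. Now apply this inequality to each class of $Z/h$, translated and divided by $h$. We obtain
$$\sum_pS(hp)\log p\le C_1S(h)\log N,\tag{3.1}$$
where $C_1$ depends only on $C$.

Let $\Sigma_k$ be the sum of $S(h)$ over squarefree $h\le N$ with exactly $k$ prime factors. Sum (3.1) over these $h$. This bounds by $C_1\Sigma_k\log N$ the sum of $S(h)\log h$ over squarefree $h\le N$ with $k+1$ prime factors. Treating $h\le N^\varepsilon$ by $S(h)\le S(1)$, we get
$$\Sigma_{k+1}\le N^\varepsilon S(1)+(C_1/\varepsilon)\Sigma_k.$$
Only $k\ll\log N/\log\log N$ occur, so $\sum_k\Sigma_k\ll_\varepsilon N^{2\varepsilon}\Phi(Z)$. Finally, $S(h)\le S(\operatorname{rad}h)$, and $\lesssim1$ integers $h\le N$ have any given radical. ∎

The next lemma is a weak form of a Cayley–Bacharach theorem of Ellia and Peskine [EP]. Irreducibility is over $\mathbb Q$.

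**Lemma 3.2.** Let $|Z|=n$ and $D\ge\sqrt n$. Suppose that, for every $k$, each irreducible curve of degree $k$ contains at most $kD$ points of $Z$. Then $\Phi(Z)\ll nD\log^2(2n)$.

*Proof.* We may assume $D\le n$. Put $D'=\lceil2D\rceil$. We claim that every nonempty $Y\subset Z$ satisfies
$$|Y|\ll\rho\log(2n),\qquad\text{where }\rho=H_Y(D').\tag{3.2}$$

Let $\mathcal V_j$ be the space of polynomials of degree at most $j$ that vanish on $Y$. Put $j_0=\lceil\sqrt{2\rho}\,\rceil\le D'$. For $j_0\le j\le D'$ the space $\mathcal V_j$ is nonzero. Let $P_j$ be the greatest common divisor of its elements, and let $k_j=\deg P_j\le j$. Then
$$\rho\ge\binom{j+2}2-\binom{j-k_j+2}2\ge\frac{jk_j}2.$$
We count the points of $Y$ in three groups.

* Points off $P_{j_0}=0$ are common zeros of the polynomials in $\mathcal V_{j_0}/P_{j_0}$, which have no common factor. By Bézout's theorem there are at most $j_0^2\ll\rho$ of them.
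* Let $j\le j'\le\min(2j,D')$. An irreducible factor $R$ of $P_j$ that does not divide $P_{j'}$ is coprime to some element of $\mathcal V_{j'}$. So $R$ vanishes at no more than $j'\deg R$ points of $Y$. Thus at most $2jk_j\le4\rho$ points lie on $P_j=0$ but off $P_{j'}=0$.
* By hypothesis, at most $k_{D'}D\le\rho$ points lie on $P_{D'}=0$.

Passing from $j_0$ to $D'$ in $O(\log 2n)$ steps proves (3.2).

Now fix $z\in Z$, and let $z\in Y\subset Z$ with $|Y|\ge2$. Then $\rho\ge2$. There is a set of $\rho$ points of $Y$, containing $z$, on which polynomials of degree at most $D'$ interpolate every function. So one such polynomial is nonzero at $z$ and vanishes at $\rho-1\gg|Y|/\log(2n)$ points of $Y$.

Starting from $Y=Z$, remove these points and repeat. After $O(\log^22n)$ steps, the product of the chosen polynomials vanishes on $Z\setminus\{z\}$ but not at $z$. Hence $H_Z(j)=n$ for all $j$ beyond $O(D\log^22n)$. ∎

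Let $A\subset[1,N]$ and $Z\subset\mathbb Z^2$. An *edge* is an ordered pair $(z,z')\in Z^2$ with $z'-z=\gamma(n)-\gamma(m)$ for distinct $n,m\in A$. Its *step* is $h=n-m$. The edge determines $(n,m)$, and $z\equiv z'\pmod h$. Let $d_h(z)$ be the number of edges of step $h$ starting at $z$.

**Proposition 3.3.** Fix $C\ge1$. If $Z\subset[-N^C,N^C]^2$, the number of edges is $\lesssim|Z|^{3/2}+|A||Z|$.

*Proof.* Call an edge $(z,z')$ of step $h$ *simple* if $d_h(z)=d_{-h}(z')=1$.

We count non-simple edges as in [LW, §3]. Let $Y$ be the set of points of $Z$ with a given first coordinate, and let $d(z)$ count the edges from $z$ into $Y$. By (2.1), two distinct points of $Y$ have $\lesssim1$ common neighbours. So $\sum_zd(z)(d(z)-1)\lesssim|Y|^2$, and Cauchy–Schwarz gives
$$\sum_{z:\,d(z)\ge2}d(z)\lesssim|Z|^{1/2}|Y|.$$
Summing over $Y$ and using symmetry, we find $\lesssim|Z|^{3/2}$ non-simple edges.

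Fix $\eta>0$ and put $D=N^\eta|Z|^{1/2}$. As long as some irreducible curve, of degree $k$ say, contains more than $kD$ of the remaining points, remove those points and assign them to that curve. At most $|Z|^{1/2}$ curves are used. Let $Z_0$ be the set that remains.

The number of simple edges of step $h$ inside $Z_0$ is at most the number of points of $Z_0$ in non-singleton classes modulo $h$. This is at most $2(|Z_0|-|Z_0/h|)$. By Lemmas 3.1 and 3.2, there are $\lesssim|Z|D$ simple edges inside $Z_0$.

Consider a curve that was used. If it has degree $k$ and contains $u$ points of $Z$, then (B) gives
$$k^2D^2<u^2\ll|Z|\,k^2N^{2C/k}(\log N)^\kappa.$$
So $k\le2C/\eta$ for large $N$, and hence $u>k^2$. By Bézout's theorem, the polynomials of degree at most $k$ vanishing at these $u$ points form a one-dimensional space. By Cramer's rule, the curve is therefore defined by an integer polynomial $P$ with coefficients of size $N^{O_{\eta,C}(1)}$.

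It remains to count the simple edges $(z,z')$ in which $z$ was assigned to a curve $P=0$. Edges in which $z'$ was assigned are symmetric.

* Suppose $P(z')\ne0$. The step divides $P(z')$, and a simple edge is determined by $z'$ and its step. So there are $\lesssim1$ edges for each pair $(z',P)$, and $\lesssim|Z|^{3/2}$ in all.
* Suppose $P(z')=0$. Then $(n,m)$ is a zero of $P(z+\gamma(n)-\gamma(m))$. This polynomial has degree at most $3k$. It is nonzero, because the real image of $(n,m)\mapsto\gamma(n)-\gamma(m)$ contains an open set. So it has at most $3k|A|$ zeros in $A^2$, which gives $O_{\eta,C}(|A||Z|)$ edges.

Since $\eta$ is arbitrary, the proposition follows. ∎

*Proof of Theorem 4.* Put $a=|A|$. For dyadic $\tau\ge1$, let $Z_\tau$ be the set on which the Fourier coefficients of $F_A^j$ lie in $[\tau,2\tau)$. Then $\tau|Z_\tau|\le a^j$ and $\tau^2|Z_\tau|\le I_{2j}(A)$. Also, $\|\mathbf 1_Z*\mathbf 1_{\gamma(A)}\|_2^2$ equals $a|Z|$ plus the number of edges in $Z$. By the triangle inequality and Proposition 3.3,
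$$I_{2j+2}(A)\lesssim\max_\tau\tau^2\big(|Z_\tau|^{3/2}+a|Z_\tau|\big)\le a^jI_{2j}(A)^{1/2}+aI_{2j}(A).$$
The theorem follows by induction from $I_6(A)\lesssim a^3$. ∎

## 4. Exponential sums

Fix a smooth $\omega$ supported in $(1/4,2)$, with $0\le\omega\le1$ and $\omega=1$ on $[1/2,1]$. Put
$$f_M(x,t)=\sum_n\omega(n/M)e(nx+n^3t),\qquad f=f_N.$$
We also need a version of $|f|^2$ restricted to coprime pairs:
$$K(x,t)=\sum_{(n,m)=1}\omega\Big(\frac nN\Big)\omega\Big(\frac mN\Big)e\big((n-m)x+(n^3-m^3)t\big)=\sum_{g\le2N}\mu(g)\,|f_{N/g}(gx,g^3t)|^2.\tag{4.1}$$

The lattice
$$\Lambda_t=\{(w,N^3(wt-k)):w,k\in\mathbb Z\}$$
has covolume $N^3$. Let $Q=Q(t)\le N^{3/2}$ be the length of a shortest nonzero vector. This vector gives a representation $t=c/q+\beta$ with
$$q\ge1,\qquad(c,q)=1,\qquad Q=qR,\qquad R=\max(1,N^3|\beta|).$$
Let $q_3$ be the product of the prime powers $p^j\,\|\,q$ with $j\ge3$.

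**Lemma 4.1.** Uniformly in $x$ and $t$:

1. $\int_{\mathbb T}|f(x,t)|^4dx\lesssim N^2+N^3/Q$;
2. $|f(x,t)|\lesssim q_3^{1/6}(N+Q)Q^{-1/2}$;
3. $|K(x,t)|\lesssim N^2/Q+N^{11/7}$.

*Proof.* **Weyl differencing.** By (2.1), partial summation and the divisor bound,
$$\int|f|^4dx\ll\sum_{|h_1|,|h_2|\le2N}\min(N,\|6h_1h_2t\|^{-1})\lesssim N^2+\sum_{1\le w\le24N^2}\min(N,\|wt\|^{-1}).$$
Each square of side $N^2$ contains $O(N+N^2/Q)$ points of $\Lambda_t$. Splitting the range of $\|wt\|$ into intervals of length $1/N$ proves (1). Since $|f|^4\ll N\int|f|^4dx$, we also obtain
$$|f|^2\lesssim N^{3/2}+N^2Q^{-1/2}.\tag{4.2}$$

Apply (4.2) with $N,t$ replaced by $M=N/g$ and $g^3t$; terms with bounded $M$ are trivial. The relevant lattice is $g^{-3}$ times the sublattice of $\Lambda_t$ on which $g^3\mid w$. Distinguishing multiples of the shortest vector of $\Lambda_t$ from other vectors, we see that its minimum is at least $\min\big(Q/(q,g^3),\,M^3/(2Q)\big)$. Together with the trivial bound, this gives
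$$|f_M(gx,g^3t)|^2\lesssim M^{3/2}+M^2(q,g)^{3/2}Q^{-1/2}+\min(M^2,M^{1/2}Q^{1/2}).$$
The last term is at most $MQ^{1/3}\le MN^{1/2}$. Summing over $g$ gives
$$|K|\lesssim N^{3/2}+N^2Q^{-1/2}.$$
This proves (3) when $Q\ge N^{6/7}$.

**Complete sums.** For any $c$ coprime to $q$, put
$$S(b)=\sum_{n\bmod q}e\Big(\frac{cn^3+bn}q\Big),\qquad T(b,b')=\sum_{\substack{n,m\bmod q\\(n,m,q)=1}}e\Big(\frac{cn^3+bn-cm^3-b'm}q\Big).$$
We claim that
$$|S(b)|\lesssim q^{1/2}q_3^{1/6},\qquad|T(b,b')|\lesssim q^{4/3},\qquad|T(b,b)|\lesssim q.\tag{4.3}$$
By the Chinese remainder theorem, it suffices to prove these for $q=p^j$ with absolute constants. Write $S=S^*+S_0$, where $S_0$ is the part with $p\mid n$. Then
$$T(b,b')=S(b)\overline{S(b')}-S_0(b)\overline{S_0(b')}.$$

We have $S^*\ll p^{j/2}$. For $j=1$ this follows from (C). For $j\ge2$, translating $n$ by multiples of $p^{\lceil j/2\rceil}$ shows that only solutions of $3cn^2+b\equiv0\pmod{p^{\lfloor j/2\rfloor}}$ contribute. Those prime to $p$ form $O(1)$ classes modulo $p^{\lfloor j/2\rfloor}$. Each class contributes $O(p^{j/2})$: trivially if $j$ is even or $p\le3$, and by a nondegenerate quadratic Gauss sum otherwise. Together with (C) and $|S_0|\le p^{j-1}$, this gives the first two bounds in (4.3).

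For the third, note that $T(b,b)=|S^*|^2+2\operatorname{Re}S^*\overline{S_0}$. This is $O(p^j)$ if $j\le2$. Let $j\ge3$.

* If $p\ne3$, translation by multiples of $p^{j-1}$ shows that only $n$ with $p\mid3cn^2+b$ contribute. So $S^*=0$ if $p\mid b$, and $S_0=0$ otherwise.
* If $p=3$, translation by multiples of $3^{j-2}$ similarly gives $S^*=0$ if $9\mid b$, and $S_0=0$ otherwise.

In both cases $S^*\overline{S_0}=0$, which proves (4.3).

**Poisson summation.** For $M=N/g$, put
$$V(y)=\int\omega(u/M)e(uy+u^3g^3\beta)\,du.$$
The second derivative test and integration by parts give $V(y)\ll MR^{-1/2}(1+M|y|/R)^{-2}$. With $\Delta=Q/M$, this reads
$$V(gx-b/q)\ll MR^{-1/2}v_b,\qquad v_b=(1+|b-qgx|/\Delta)^{-2}.$$
If $b_0$ is an integer nearest to $qgx$, then $\sum_{b\ne b_0}v_b\ll\min(\Delta,\Delta^2)$. For $g=1$, Poisson summation gives $f=q^{-1}\sum_bS(b)V(x-b/q)$, and (2) follows.

For $K$, use the identity
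$$\mathbf 1_{(n,m)=1}=\mathbf 1_{(n,m,q)=1}\sum_{g\mid(n,m),\ (g,q)=1}\mu(g).$$
By Poisson summation, the term indexed by $g$ contributes
$$\mu(g)q^{-2}\sum_{b,b'}T(b,b')V(gx-b/q)\overline{V(gx-b'/q)},$$
where $T$ is formed with $cg^3$ in place of $c$. By (4.3), the pair $(b_0,b_0)$ contributes $\lesssim M^2/Q$. All other pairs together contribute $\lesssim q^{-2/3}M^2R^{-1}\Delta^2\le Q^{4/3}$.

The whole term is also trivially $O(M^2)$, so it is $\lesssim M^2/Q+MQ^{2/3}$. Summing over $g$ gives $|K|\lesssim N^2/Q+NQ^{2/3}$. This proves (3) when $Q\le N^{6/7}$. ∎

## 5. Dense sets and the proof of Theorem 3

For $T\subset\mathbb T$ and a function on $\mathbb T^2$, we write $\int_T$ for the integral over $x\in\mathbb T$, $t\in T$. Let
$$\mathfrak m=\{t:Q(t)\ge N^{5/4}\},\qquad\mathfrak M=\mathbb T\setminus\mathfrak m.$$

**Proposition 5.1.** We have $\int_{\mathfrak M}|f|^8\lesssim N^4$ and $\int_{\mathfrak m}|f|^{12}\lesssim N^{27/4}$.

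The second bound needs two lemmas. For a finite sum $F=\sum b_ne(nx+n^3t)$, let $F_{r,d}$ be its part with $n\equiv r\pmod d$. A star restricts a sum to reduced residues.

**Lemma 5.2.** Let $p\ge5$ be prime, and let $T\subset\mathbb T$ be measurable and invariant under translation by $1/p^2$. Then, with an absolute constant,
$$\int_T|F|^{12}\ll\int_T|F_{0,p}|^{12}+p^8\sum_{r\bmod p}^{*}\int_T|F_{r,p}|^{12}+p^{14}\sum_{r\bmod p^2}^{*}\int_T|F_{r,p^2}|^{12}.$$

*Proof.* Remove $F_{0,p}$ and split the rest into two parts. We may then assume that $F=\sum_{r\in\mathcal R}F_{r,p}$, where $\mathcal R$ is $\{1,\dots,(p-1)/2\}$ or its negative.

Put $g=\sum_{r\in\mathcal R}|F_{r,p}|^2$. This function is invariant under $p^{-1}\mathbb Z^2$. For $r_1,r_2\in\mathcal R$ we have $r_1+r_2\not\equiv0$, so $\gamma(r_1)+\gamma(r_2)$ modulo $p$ determines $\{r_1,r_2\}$. Hence the average of $|F|^4$ over a coset of $p^{-1}\mathbb Z^2$ is at most $2g^2$. Since also $|F|^2\le pg$,
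$$\int_T|F|^{12}\le2p^4\int_Tg^6.\tag{5.1}$$

Write $g=g'+\sum_{r\in\mathcal R}Y_r$. Here $g'=\sum_{r\bmod p^2}|F_{r,p^2}|^2$, and $Y_r$ consists of the terms of $|F_{r,p}|^2$ with $n\not\equiv m\pmod{p^2}$. Hölder's inequality gives $g'^6\le p^{10}\sum_r|F_{r,p^2}|^{12}$, which accounts for the last term of the lemma.

The terms of $Y_r$ satisfy $n^3-m^3\equiv3r^2(n-m)\pmod{p^2}$. So, for fixed $(x,t)$ and integers $u,v$,
$$Y_r(x+u/p^2,\,t+v/p^2)=y_r(u+3r^2v),$$
where $y_r(u)=Y_r(x+u/p^2,t)$ is a function on $\mathbb F_p$ of mean zero.

Give $\mathbb F_p$ and $\mathbb F_p^2$ their uniform probability measures, and consider the operator
$$(y_r)_{r\in\mathcal R}\longmapsto\sum_r(y_r-\mathbb Ey_r)(u+3r^2v).$$
The linear forms $u+3r^2v$ are pairwise independent, so this operator has norm at most $1$ from $\ell^2L^2$ to $L^2$. It has norm at most $2p$ from $\ell^\infty L^\infty$ to $L^\infty$. By the Riesz–Thorin theorem, its norm from $\ell^6L^6$ to $L^6$ is at most $(2p)^{2/3}$. Integrating over $(x,t)$, we get
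$$\int_T\Big|\sum_rY_r\Big|^6\ll p^4\sum_r\int_T|Y_r|^6\ll p^4\sum_r\int_T|F_{r,p}|^{12}.$$
The last step holds because $Y_r$ is $|F_{r,p}|^2$ minus an average of its translates in $x$. Inserting this in (5.1) completes the proof. ∎

For integers $1\le d\le N^{1/4}$, define
$$T_d'=\{\tau\in\mathbb T:\|w\tau\|\ge d^2N^{-7/4}\text{ for all integers }0<|w|<N^{5/4}\},\qquad T_d=\{t:d^2t\in T'_d\}.$$
Let $\Lambda_t(d)$ be the sublattice of $\Lambda_t$ on which $d^2\mid w$. Then $t\in T_d$ exactly when every nonzero vector of $\Lambda_t(d)$ has length at least $N^{5/4}d^2$. In particular $T_1=\mathfrak m$. Put
$$\mathcal I(d)=\sum_{r\bmod d}(r,d)^{-2}\int_{T_d}|f_{r,d}|^{12}.$$

**Lemma 5.3.** If $1\le D\le N^{1/4}/10$, then $\sum_{D<d\le2D}\mathcal I(d)\lesssim N^7D^{-8}$.

*Proof.* Put $M=N/D$, and define
$$W(\alpha)=\max_I\Big|\sum_{m\in I}e(\alpha_1m+\alpha_2m^2+\alpha_3m^3)\Big|,\qquad\mathcal W(\alpha_2,\alpha_3)=\int_{\mathbb T}W^{12}\,d\alpha_1,$$
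where $I$ runs over the subintervals of $[-2M,2M]$. The function $W$ is bounded by the convolution, in $\alpha_1$, of the modulus of the full sum with $\min(5M,\|\alpha_1\|^{-1})$. So (A) gives $\int_{\mathbb T^2}\mathcal W\lesssim M^6$.

Let $y\in[1,N]$ be an integer with $y\equiv r\pmod d$, and substitute $n=y+dm$. Partial summation gives
$$|f_{r,d}(x,t)|\ll W\big(d(x+3y^2t),\alpha_2,d^3t\big)\qquad\text{whenever }\|\alpha_2-3yd^2t\|\le M^{-2}.$$
Integrate the twelfth power in $x$. Then average over these $\alpha_2$ and over the $\gg M$ choices of $y$. With $\tau=d^2t$, we find
$$\mathcal I(d)\ll M\sum_{1\le y\le N}(y,d)^{-2}\int_{\tau\in T'_d}\int_{\|\alpha_2-3y\tau\|\le M^{-2}}\mathcal W(\alpha_2,d\tau)\,d\alpha_2\,d\tau.$$
Now substitute $\alpha_3=d\tau$ and sum over $d$:
$$\sum_{D<d\le2D}\mathcal I(d)\ll\frac MD\int_{\mathbb T^2}\mathcal W\,\nu.\tag{5.2}$$
Here $\nu(\alpha_2,\alpha_3)$ is the sum of $(y,d)^{-2}$ over all triples $(d,y,\tau)$ with
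$$D<d\le2D,\quad1\le y\le N,\quad\tau\in T_d',\quad d\tau=\alpha_3,\quad\|\alpha_2-3y\tau\|\le M^{-2}.$$

We claim that $\nu\ll\log N$. Fix one such triple $(d_0,y_0,\tau_0)$, and let $(d,y,\tau)$ be any such triple. Then $\|3y_0\tau_0-3y\tau\|\le2M^{-2}$. Multiply by $d$ and use $d\tau=d_0\tau_0$. For $w=3(y_0d-yd_0)$ this gives
$$\|w\tau_0\|\le4D^3N^{-2}<d_0^2N^{-7/4},\qquad|w|\le6ND<N^{5/4}.$$
Since $\tau_0\in T'_{d_0}$, we must have $w=0$. Thus $y/d=y_0/d_0$, so $d$ and $y$ are determined by their greatest common divisor $k$.

For given $d$ and $y$, two admissible values of $\tau$ differ by some $j/d$ with $\|3yj/d\|\le2M^{-2}<1/d$. This forces $d\mid3yj$, so there are at most $3k$ values of $\tau$. Hence $\nu\le\sum_{k\le2D}3/k\ll\log N$.

The right side of (5.2) is therefore $\lesssim M^7/D=N^7D^{-8}$. ∎

*Proof of Proposition 5.1.* **Major arcs.** Consider the $t$ with $Q_0\le Q(t)<2Q_0$, where $1\le Q_0\le N^{5/4}$. Those with a given denominator $q$ have measure $O(Q_0/N^3)$. There are $O(X^{1/3})$ cube-full numbers up to $X$, so $\sum_{q\le2Q_0}q_3^{2/3}\lesssim Q_0$. By Lemma 4.1(1) and (2), these $t$ contribute
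$$\lesssim\Big(N^2+\frac{N^3}{Q_0}\Big)\frac{(N+Q_0)^4}{Q_0^2}\cdot\frac{Q_0^2}{N^3}\ll\frac{N^4}{Q_0}+\frac{Q_0^4}N\ll N^4.$$
Summing over dyadic $Q_0$ gives the first bound.

**Minor arcs.** Fix $0<\eta<1/20$. Put $P=N^\eta$ and $D_0=N^{1/4}P^{-5}$, and let $\mathcal P$ be the set of primes in $(P,2P]$.

Let $d\le D_0$ and $t\in T_d$. We claim that all but $O_\eta(1)$ primes $p\in\mathcal P$ satisfy
$$p\nmid d\qquad\text{and}\qquad t\in T_{dp}\cap T_{dp^2}.\tag{5.3}$$
The lattice $\Lambda_t(d)$ has covolume $N^3d^2$. Let $v$ be a shortest nonzero vector, with first coordinate $w$. Its length is at most $N^{3/2}d<N^2$, so $0<|w|<N^2$. Discard the $O_\eta(1)$ primes of $\mathcal P$ that divide $w$; these include all that divide $d$.

Take a remaining prime $p$ and $i\in\{1,2\}$. A nonzero multiple of $v$ in $\Lambda_t(dp^i)$ is a multiple of $p^{2i}v$, so it has length at least $N^{5/4}(dp^i)^2$. Any vector that is not a multiple of $v$ has length at least $N^{3/2}d/2\ge N^{5/4}d^2p^4$. This proves (5.3).

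Consequently,
$$\mathbf 1_{T_d}\ll\frac{\log N}P\sum_{p\in\mathcal P,\ p\nmid d}\mathbf 1_{T_{dp}\cap T_{dp^2}}.$$
Each set on the right is invariant under translation by $1/p^2$, so Lemma 5.2 applies to each $f_{r,d}$. For the class divisible by $p$, the gcd weight decreases by a factor $p^2$, which is absorbed by $p^8$. We obtain, for $d\le D_0$,
$$d^7\mathcal I(d)\ll\log N\sum_{p\in\mathcal P}\Big((dp)^7\mathcal I(dp)+(dp^2)^7\mathcal I(dp^2)\Big).$$

Start from $d=1$ and iterate until the modulus exceeds $D_0$. There are $O_\eta(1)$ steps, and each final modulus arises in $O_\eta(1)$ ways. By Lemma 5.3,
$$\int_{\mathfrak m}|f|^{12}=\mathcal I(1)\lesssim\sum_{D_0<d\le4P^2D_0}d^7\mathcal I(d)\lesssim\frac{N^7}{D_0}=N^{27/4+5\eta}.$$
Since $\eta$ is arbitrary, the second bound follows. ∎

*Proof of Theorem 3.* On $\mathfrak m$, interpolate between $\int|f|^6\lesssim N^3$ and Proposition 5.1. On $\mathfrak M$, use Proposition 5.1 and $|f|\ll N$. This gives
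$$\int|f|^8\lesssim N^{17/4},\qquad\int|f|^{26/3}\lesssim N^{14/3}.\tag{5.4}$$
The unweighted sum over $(N/2,N]$ is the convolution of $f$, in $x$, with a Dirichlet kernel of $L^1$ norm $O(\log N)$. So it obeys the same bounds. Sum over dyadic ranges, and use the trivial bound for $s>26/3$. ∎

**Corollary 5.4.** If $A\subset(N/2,N]$, then $I_8(A)\lesssim N^4+N^{9/4}|A|^2$.

*Proof.* Since $F_A\preceq f$, we have $I_8(A)\le\int|F_A|^7|f|$. By Hölder's inequality,
$$I_8(A)\le I_8(A)^{7/8}\Big(\int_{\mathfrak M}|f|^8\Big)^{1/8}+I_6(A)^{1/6}I_8(A)^{3/4}\Big(\int_{\mathfrak m}|f|^{12}\Big)^{1/12}.$$
Now use Proposition 5.1 and $I_6(A)\lesssim|A|^3$. ∎

## 6. Proof of Theorem 1

For $A\subset(N/2,N]$, define the real trigonometric polynomial
$$G_A(x,t)=\sum_{n,m\in A,\ (n,m)=1}e\big((n-m)x+(n^3-m^3)t\big).$$

**Proposition 6.1.** We have $\int G_A^4\lesssim N^{5/12}|A|^4$.

*Proof.* Write $F=F_A$ and $a=|A|$. Since $G_A\preceq|F|^2$, Theorem 4 gives the result for $a\le N^{5/6}$, and Corollary 5.4 gives it for $a\ge N^{11/12}$. So assume
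$$N^{5/6}\le a\le N^{11/12}.\tag{6.1}$$

**Step 1: reduction to edges.** Let
$$Z=\{\gamma(n_1)+\gamma(n_2)-\gamma(n_3):n_i\in A,\ n_1\ne n_3,\ (n_2,n_3)=1\}.$$
Then $|Z|\le a^3$. If $(u,v)\in Z$ is represented in this way, then
$$u^3-v=3(n_1+n_2)(n_1-n_3)(n_2-n_3)\ne0.$$
So each point of $Z$ has $\lesssim1$ such representations.

The integral $\int G_A^4$ counts the solutions of $\beta_1+\beta_2=\beta_3+\beta_4$, where $\beta_i=\gamma(n_i)-\gamma(m_i)$ with coprime $n_i,m_i\in A$. The solutions with $n_1=m_2$ or $m_1=m_3$ number at most $2aI_6(A)\lesssim a^4$. Every other solution gives an edge in $Z$, from $\gamma(m_1)+\beta_3$ to $\gamma(n_1)+\beta_2$. In the notation of §3,
$$\int G_A^4\lesssim a^4+\sum_{z\in Z}\sum_hd_h(z).$$
From now on $h$ runs over the nonzero elements of $A-A$, of which there are at most $2N$.

Let $r(h)=\#\{m\in A:m+h\in A\}$, and put
$$J=\sum_{z\in Z}\sum_h\frac{d_h(z)(d_h(z)-1)}{r(h)}.$$
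The terms with $d_h(z)=1$ contribute at most $2Na^3$ to the edge count. For the others, apply Cauchy–Schwarz with $\sum_{z,h}r(h)\le a^5$. Thus
$$\int G_A^4\lesssim Na^3+(a^5J)^{1/2}.\tag{6.2}$$
It suffices to prove $J\lesssim N^{5/6}a^3$.

**Step 2: an integral bounding $J$.** Define
$$g_h(t)=\sum_{m,\,m+h\in A}e\big(((m+h)^3-m^3)t\big),$$
$$\phi_0=\sum_h\big(|g_h|^2-r(h)\big),\qquad\phi_*=\sum_h\frac{|g_h|^2-r(h)}{r(h)},\qquad\phi(t)=\int_{\mathbb T}|F|^4dx=2a^2-a+\phi_0(t).$$
The functions $\phi_0$ and $\phi_*$ have nonnegative Fourier coefficients, supported on the nonzero values of (2.1). Each value arises from $\lesssim1$ triples $(h,m,m')$. Hence
$$\|\phi_0\|_2^2\lesssim\sum_hr(h)^2\le a^3,\qquad\|\phi_*\|_2^2\lesssim\sum_h1\ll N.\tag{6.3}$$

Let $E$ be the trigonometric polynomial with Fourier coefficients $\mathbf 1_Z$. Two distinct edges of step $h$ from one point have endpoints that differ by $(0,l)$, with $l$ as in (2.1). Therefore $J\le\int|E|^2\phi_*$. We have both $E\preceq FK$ and $E\preceq F|F|^2$, so
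$$J\le\int_{\mathbb T^2}|F|^4K\phi_*\le\int_{\mathbb T^2}|F|^4|K||\phi_*|.\tag{6.4}$$

**Step 3: the estimate.** We cover the values of $t$ by three sets.

*(i) The set where $\phi\le4a^2$.* By (4.1) and (5.4),
$$\|K\|_4\le\sum_g\|f_{N/g}\|_8^2\lesssim N^{17/16}.$$
Theorem 4 gives $\|F\|_8^2\lesssim a^{9/8}$. By Hölder's inequality and (6.3), the contribution of this set to (6.4) is at most
$$\|K\|_4\,\|F\|_8^2\,\Big(\int_{\phi\le4a^2}\phi\,\phi_*^2\,dt\Big)^{1/2}\lesssim N^{25/16}a^{17/8}.$$

*(ii) The set where $\phi>4a^2$ and $Q(t)>N^{3/7}$.* Here $\phi\le2\phi_0$, and $|K|\lesssim N^{11/7}$ by Lemma 4.1(3). The contribution is
$$\lesssim N^{11/7}\|\phi_0\|_2\|\phi_*\|_2\lesssim N^{29/14}a^{3/2}.$$

*(iii) The set where $Q(t)\le N^{3/7}$.* Here $|K|\lesssim N^2/Q(t)$. We use the argument of Brüdern's pruning lemma [Br].

Since $\phi_*\ge-2N$, we have $\phi|\phi_*|\le\Theta$, where $\Theta=\phi\cdot(\phi_*+4N)$. This is a nonnegative trigonometric polynomial of degree $O(N^3)$ with nonnegative coefficients. It satisfies
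$$\sum_l\widehat\Theta(l)=\Theta(0)\ll a^5,\qquad\widehat\Theta(0)\le(a^2+4N)\int\phi\,dt\ll a^4.$$

Let $1\le Q_0\le2N^{3/7}$. Choose a multiple $\chi$ of a Fejér kernel such that $\chi(t)\ge1$ for $\|t\|\le Q_0/N^3$ and $0\le\widehat\chi\ll Q_0/N^3$. Then
$$\int_{Q(t)\le Q_0}\Theta\,dt\le\sum_{q\le Q_0}\int\Theta(t)\chi(qt)\,dt\ll\frac{Q_0}{N^3}\sum_l\widehat\Theta(l)\,\#\{q\le Q_0:q\mid l\}\lesssim\frac{Q_0}{N^3}(a^5+Q_0a^4).$$
We have $Q_0\le a$. Summing over dyadic $Q_0$ shows that this set contributes $\lesssim a^5/N$ to (6.4).

Altogether,
$$J\lesssim a^3\big(N^{25/16}a^{-7/8}+N^{29/14}a^{-3/2}+a^2N^{-1}\big).$$
Under (6.1), the three terms in brackets are at most $N^{5/6}$, $N^{23/28}$ and $N^{5/6}$ respectively. So $J\lesssim N^{5/6}a^3$, and (6.2) completes the proof. ∎

*Proof of Theorem 1.* Let $A\subset(N/2,N]$, and put $A_g=\{n:gn\in A\}\subset(N/2g,N/g]$. Sorting pairs by their greatest common divisor gives
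$$|F_A(x,t)|^2=\sum_{g\le N}G_{A_g}(gx,g^3t).$$
Apply Proposition 6.1 at each scale $N/g$; it is trivial when $N/g$ is bounded. By the divisor bound,
$$\|F_A\|_8^2\le\sum_g\|G_{A_g}\|_4\lesssim N^{5/48}\sum_g|A_g|\lesssim N^{5/48}|A|.\tag{6.5}$$

Now let $\|b\|_2=1$. The coefficients with $|b_n|\le1/N$ contribute at most $1$ to $|F_b|$. Split the other indices into $O(\log^2N)$ sets $A$, on each of which $n$ lies in a dyadic range and $\sigma/2<|b_n|\le\sigma$ for some $\sigma$. The corresponding piece of $F_b$ is $\preceq\sigma F_A$, and $\sigma^2|A|\le4$. By (6.5), each piece has $L^8$ norm $\lesssim N^{5/96}$. The triangle inequality gives the theorem. ∎

## 7. Proof of Theorem 2

Since $|F_b|\le N^{1/2}\|b\|_2$, it suffices to treat $s=29/3$. By the decomposition just used, we may take $F=F_b$ with $|b_n|\le1$ and $b$ supported on a set $A\subset(N/2,N]$ of size $a$.

For $1\le L\le a$, put $U=\{|F|^2>La\}$. Summing over dyadic $L$, it is enough to prove
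$$L^4|U|\lesssim(N/L)^{5/6}.\tag{7.1}$$
Fix a small $\eta>0$.

**The range $L\le4N^{1/2}$.** Theorem 1 gives $L^4|U|\lesssim N^{5/12}$, which implies (7.1).

**The range $4N^{1/2}<L\le N^{3/4+\eta}$.** We use horizontal slices, as in [HW] and [M]. Let $\phi(t)=\int|F|^4dx$. Its mean is at most $2a^2$. As in (6.3), its nonconstant part $\phi_0$ satisfies $\|\phi_0\|_2^2\lesssim a^3$.

We have $|F|^4\le2N\phi$. So every slice that meets $U$ has $\phi\ge8a^2$, and hence $\phi\le2\phi_0$. Thus
$$\int_U|F|^8\le8N\|\phi_0\|_2^2\lesssim Na^3,$$
which gives $L^4|U|\lesssim N/a$.

Theorem 4 with $j=6$ gives $L^4|U|\lesssim a^{17/8}L^{-2}$. Take the geometric mean of these two bounds with weights $2/3$ and $1/3$:
$$L^4|U|\lesssim(N/L)^{2/3}a^{1/24}\le N^\eta(N/L)^{5/6}.$$

**The range $L>N^{3/4+\eta}$.** We use the Tomas–Stein argument as in [B]. Put $\psi=\mathbf 1_UF/|F|$. By Cauchy–Schwarz,
$$L|U|^2\le\sum_n\omega(n/N)\,|\widehat\psi(\gamma(n))|^2=\langle f*\psi,\psi\rangle.\tag{7.2}$$

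Let $Q_0=N^\eta(N/L)^3\le N^{3/4}$. Fix a smooth $\chi_0$ with $\mathbf 1_{[-1,1]}\le\chi_0\le\mathbf 1_{[-2,2]}$, and set
$$\chi(t)=\sum_{q\le Q_0}\ \sum_{c\in\mathbb Z,\ (c,q)=1}\chi_0\big(N^3(qt-c)/Q_0\big).$$
The summands have disjoint supports, so $0\le\chi\le1$, and $\chi=1$ where $Q(t)\le Q_0$. We have $\widehat\chi(0)\ll Q_0^2N^{-3}$. For $l\ne0$, the bound $(q,l)$ for Ramanujan sums and the decay of $\widehat{\chi_0}$ give $|\widehat\chi(l)|\lesssim Q_0N^{-3}$. Hence all Fourier coefficients of $f^{\sharp}=f\cdot(\chi-\widehat\chi(0))$ are $\lesssim Q_0N^{-3}$.

Lemma 4.1(2) for $Q\le N$, and (4.2) for $Q>N$, give $|f|\lesssim NQ^{-1/3}+N^{3/4}$. So $|f-f^{\sharp}|\le L/2$ for large $N$. Inserting these facts in (7.2), we get $L|U|^2\lesssim Q_0N^{-3}|U|$. This says $L^4|U|\lesssim N^\eta$.

Since $\eta$ is arbitrary, (7.1) holds in all three ranges. ∎
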